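\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\newterm}{\textsf}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\eps}{\varepsilon}
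\newcommand{\tw}[1]{\langle #1\rangle}

\title[Toric hypersurfaces]{Proof of a conjecture of Van den Bergh for toric hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We construct noncommutative crepant resolutions of the hypersurfaces $x_1\cdots x_a=f_1^{m_1}\cdots f_b^{m_b}$ under a transversality hypothesis on the $f_j$. This proves Van den Bergh's conjecture on Gorenstein toric singularities for all toric hypersurfaces, a class for which modules of rank one do not suffice. The resolutions are glued from successive quotients of the derived category of a toric stack.
\end{abstract}

\maketitle

\section{Introduction}

The McKay correspondence shows that a crepant resolution can have the same derived category as a noncommutative ring \cite{BKR01}. Van den Bergh found the same phenomenon for threefold flops \cite{VdB04a} and proposed to regard such a ring as a resolution in its own right \cite{VdB04b}. A noncommutative crepant resolution, or NCCR, of a normal Gorenstein domain $R$ is an algebra $\op{End}_R(M)$ which is Cohen-Macaulay and has finite global dimension, where $M$ is a nonzero reflexive module.

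Every Gorenstein toric singularity has a crepant resolution by a smooth toric Deligne-Mumford stack. The derived category which ought to come from a ring is therefore always available, and the difficulty is to find a tilting object in it. This leads to the following problem; see \cite{VdB23, MS26}.

\begin{conjecture}[Van den Bergh]\label{conj: VdB}
Every affine Gorenstein toric variety has an NCCR.
\end{conjecture}

The conjecture holds for simplicial cones (see \cite{FMS19}), and Broomhead proved it in dimension three using dimer models \cite{Bro12}. \v{S}penko and Van den Bergh reproved Broomhead's theorem with tilting bundles on toric stacks \cite{SVdB20b}, and they settled the case of quasi-symmetric weights \cite{SVdB17}. Class groups of rank one are treated in \cite{VdB04b, Tom, MS26}. All of these constructions use sums of modules of rank one. An example in which higher rank is necessary appears in \cite{SVdB20a}, and Hanihara and Nakajima have recently obtained further NCCRs from vector bundles of higher rank \cite{HN26}.

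In this paper we prove Conjecture~\ref{conj: VdB} for hypersurfaces of every dimension. We do not settle it for arbitrary Gorenstein cones.

\subsection{Results}
We work over an algebraically closed field $\kappa$ of characteristic zero. Apart from smooth factors, a normal toric hypersurface has an equation
\begin{equation}\label{eq: toric}
x_1\cdots x_a=y_1^{m_1}\cdots y_b^{m_b}.
\end{equation}
Its dimension is $a+b-1$ and its class group has rank $(a-1)(b-1)$. It has a commutative crepant resolution by a theorem of Dais, Haase and Ziegler \cite{DHZ01}. For $a,b\geq 3$ its weights are not quasi-symmetric, and none of the general theorems above applies.

Our construction allows the $y_j$ to be replaced by functions on a smooth variety.

\begin{theorem}[=Theorem~\ref{thm: main}]\label{thm: intro}
Let $S$ be a smooth $\kappa$-algebra which is a domain, let $f_1,\ldots,f_b\in S$ be nonzero, and let $a,m_1,\ldots,m_b$ be positive integers. Assume that for every $J\subseteq\{1,\ldots,b\}$ with $|J|\leq a-1$, the differentials $df_j$, $j\in J$, are linearly independent at each common zero of the $f_j$, $j\in J$. Then
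\[
R=S[x_1,\ldots,x_a]/(x_1\cdots x_a-f_1^{m_1}\cdots f_b^{m_b})
\]
has an NCCR. It is derived equivalent to a crepant resolution of $\op{Spec}R$ by a smooth Deligne-Mumford stack.
\end{theorem}

\begin{corollary}[=Corollary~\ref{cor: toric}]
Conjecture~\ref{conj: VdB} holds for all toric hypersurfaces.
\end{corollary}

For $a=2$ the hypothesis says that each divisor $f_j=0$ is smooth. This case is well known from the study of the singularities $uv=f$ \cite{BIKR08, DH13, IW18}. For $a=3$ the theorem applies, for instance, to an arbitrary hyperplane arrangement with arbitrary multiplicities.

Modules of higher rank cannot be avoided, even for reduced monomials.

\begin{theorem}[=Theorem~\ref{thm: rank one}]
For $n\gg0$, no NCCR of $x_1\cdots x_n=y_1\cdots y_n$ is given by a direct sum of modules of rank one.
\end{theorem}

We resolve \eqref{eq: toric} by the stack $X_{a,b}$ attached to the staircase triangulation of a product of two simplices, and we write down a list of line bundles which generates its derived category. These line bundles do have higher extensions among themselves. We show that each of them has no positive self-extensions in the quotient by its predecessors. Silting reduction \cite{AI12, IY18} then converts the list into a generator with no positive self-extensions, and crepancy removes the negative ones. Tilting objects have been built from line bundles one at a time in \cite{VdB04a, TU10, HP14}.

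The work lies in controlling the quotients. Each of them is governed by a sheaf of differential graded algebras on a smaller stack $X_{a-1,j}$. We never compute these algebras. We only show that they are assembled from nonnegative powers of one line bundle, and we prove the vanishing for all algebras of this kind at once, by induction on $a$.

\subsection{Plan of the Paper}
Section~\ref{sec: prelim} collects what we need about NCCRs and about categories which are linear over a stack. Section~\ref{sec: connective} introduces connective sequences and explains how to glue them. Section~\ref{sec: stacks} describes the stacks $X_{a,b}$ and the maps between them. Section~\ref{sec: induction} carries out the induction. Section~\ref{sec: proof} contains the proofs of the theorems stated above.

\section{Preliminaries}\label{sec: prelim}

\subsection{Noncommutative Crepant Resolutions}
Let $R$ be a normal Gorenstein domain of finite type over $\kappa$. Reflexive modules are finitely generated, and Cohen-Macaulay modules are maximal Cohen-Macaulay. We write $\op{add}M$ for the class of direct summands of finite direct sums of copies of $M$.

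\begin{definition}
A nonzero reflexive $R$-module $M$ gives a \newterm{noncommutative crepant resolution} if $\op{End}_R(M)$ has finite global dimension and is a Cohen-Macaulay $R$-module.
\end{definition}

This property is preserved by localization, and by reflexive tensor product with a reflexive module of rank one.

\begin{proposition}[Proposition 4.5 of \cite{IW14a}]\label{prop: maximal}
Suppose that $M$ gives an NCCR, that $N$ is reflexive, and that $\op{End}_R(M\oplus N)$ is Cohen-Macaulay. Then $N\in\op{add}M$.
\end{proposition}

Toric varieties are normal. By a \newterm{toric hypersurface} we mean an affine toric variety whose tangent spaces have dimension at most one more than its dimension.

\begin{lemma}\label{lem: binomial}
A singular toric hypersurface is the product of a variety \eqref{eq: toric}, an affine space, and a torus.
\end{lemma}

\begin{proof}
Remove the torus factor. The Hilbert basis then embeds the variety as a hypersurface in affine space, defined by a difference of two monomials with no common variable. If a variable $x$ had exponent at least two in one monomial and a variable $y$ had exponent at least two in the other, the hypersurface would be singular along the divisor $x=y=0$. By normality, one of the monomials is squarefree.
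\end{proof}

\subsection{Linear Categories}
Every stack in this paper has the form $Y=[U/\Gamma]$, where $U$ is quasi-affine of finite type and $\Gamma$ is a diagonalizable group. We write $\op{D}(Y)$ for its unbounded quasi-coherent derived $\infty$-category. Tensor products, pullbacks and pushforwards of complexes are derived. Pushforwards preserve colimits and satisfy the projection formula and flat base change \cite{BFN10}.

The line bundles $\cO(\chi)$ attached to the characters of $\Gamma$ are compact generators of $\op{D}(Y)$. Indeed, $\op{R\Gamma}(U,\cF)=\bigoplus_\chi\op{R\Gamma}(Y,\cF(\chi))$, and $\op{R\Gamma}(U,-)$ is conservative because $U$ is quasi-affine.

A \newterm{$Y$-linear category} is a presentable stable $\infty$-category $\cD$ with a colimit-preserving action of $\op{D}(Y)$; see \cite{Lur17} or Chapter 1 of \cite{GR17}. The \newterm{$Y$-twists} of an object $G$ are the objects $\cO(\chi)\otimes G$. We denote the right adjoint of $-\otimes G$ by
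\[
\sHom_Y(G,-):\cD\to\op{D}(Y),
\]
and we put $\sEnd_Y(G)=\sHom_Y(G,G)$, which is an algebra in $\op{D}(Y)$.

The complex $\sHom_Y(G,F)$ vanishes if and only if $F$ is right orthogonal to all $Y$-twists of $G$. If $G$ is compact, then $\sHom_Y(G,-)$ preserves colimits and commutes with the action of $\op{D}(Y)$, as one checks on the generators $\cO(\chi)$. A morphism $\pi:Y\to Y'$ makes $\cD$ into a $Y'$-linear category, with $\sHom_{Y'}=\pi_*\sHom_Y$.

For an open substack $\iota:V\to Y$ we set
\[
F_V:=\iota_*\cO_V\otimes F,\qquad \cD_V:=\{F\in\cD \mid F\to F_V\text{ is an isomorphism}\}.
\]
The subcategory $\cD_V$ is closed under colimits and is $V$-linear, with $\sHom_V=\sHom_Y|_V$. The functor $F\mapsto F_V$ is left adjoint to its inclusion, and $(F_V)_W=F_{V\cap W}$. The Mayer-Vietoris triangle gives
\begin{equation}\label{eq: MV}
Y=V\cup W\text{ and }F_W=0\quad\Longrightarrow\quad F\in\cD_V.
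\end{equation}

\section{Connective Sequences}\label{sec: connective}

Given a set of compact objects of $\cD$, its right orthogonal is closed under colimits, and the inclusion of this orthogonal has a left adjoint. We call the left adjoint the \newterm{projection}. It preserves compactness, and it identifies the orthogonal with the quotient of $\cD$ by the localizing subcategory which the objects generate.

\begin{definition}
Let $G_1,\ldots,G_r$ be compact objects of $\cD$, and let $\overline G_i$ be the projection of $G_i$ to the right orthogonal of $G_1,\ldots,G_{i-1}$. The sequence is \newterm{connective} if
\[
\op{Hom}(\overline G_i,\overline G_i[n])=0\quad\text{for all $i$ and all $n>0$}.
\]
\end{definition}

The condition can be checked in any localizing subcategory containing the $G_i$. Moreover, connective sequences can be concatenated: if $G_1,\ldots,G_s$ is connective, and the projections of $G_{s+1},\ldots,G_r$ to its right orthogonal form a connective sequence, then $G_1,\ldots,G_r$ is connective.

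We use the following relative form of the usual formula for a derived quotient by an idempotent; compare \cite{KY16, BCL18}.

\begin{lemma}\label{lem: projection}
Let $H$ and $E$ be compact objects of a $Y$-linear category $\cD$. The projection $F\mapsto\overline F$ to the right orthogonal of the $Y$-twists of $H$ commutes with the action of $\op{D}(Y)$, and there is an exact triangle
\[
\sHom_Y(H,E)\otimes_{\sEnd_Y(H)}\sHom_Y(E,H)\longrightarrow\sEnd_Y(E)\longrightarrow\sEnd_Y(\overline E).
\]
Its first term is a colimit of the complexes
\[
\sHom_Y(H,E)\otimes\sEnd_Y(H)^{\otimes n}\otimes\sHom_Y(E,H),\qquad n\geq0.
\]
\end{lemma}

\begin{proof}
The source of the evaluation map $\sHom_Y(H,F)\otimes_{\sEnd_Y(H)}H\to F$ lies in the localizing subcategory generated by the twists of $H$. The functor $\sHom_Y(H,-)$ takes this map to an isomorphism. Its cone is therefore $\overline F$, and this description commutes with the action of $\op{D}(Y)$. Now take $F=E$, apply $\sHom_Y(E,-)$, and use the adjunction $\sHom_Y(E,\overline E)=\sEnd_Y(\overline E)$. The last assertion is the bar construction.
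\end{proof}

The next statement is a case of silting reduction \cite{AI12, IY18}. We include the short argument.

\begin{proposition}\label{prop: gluing}
Let $Y$ be a stack over a noetherian ring $R$. Assume that $\bigoplus_n\op{Hom}(E,F[n])$ is a finitely generated $R$-module for all perfect complexes $E,F$ on $Y$. Let $L_1,\ldots,L_r$ be a connective sequence in $\op{D}(Y)$. Then there is a perfect complex $T$ which generates the same thick subcategory and satisfies
\[
\op{Hom}(T,T[n])=0\quad\text{for all } n>0.
\]
If $L_1\oplus\cdots\oplus L_s$ has no positive self-extensions, then $T$ can be chosen to contain it as a direct summand.
\end{proposition}

\begin{proof}
Start with $T=0$, or with $T=L_1\oplus\cdots\oplus L_s$ in the second case. Suppose that $T$ has been constructed for $L_1,\ldots,L_{i-1}$, and put $L=L_i$. We modify $L$ by shifts of $T$, which does not change its projection $\overline L$.

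If $n>0$ is maximal with $\op{Hom}(T,L[n])\neq0$, choose generators of this $R$-module and replace $L$ by the cone of the resulting map $T^{\oplus t}[-n]\to L$. Since $T$ has no positive self-extensions, the new object satisfies $\op{Hom}(T,L[n'])=0$ for $n'\geq n$. After finitely many steps, $\op{RHom}(T,L)$ lies in degrees $\leq0$.

Next, if $n>0$ is maximal with $\op{Hom}(L,T[n])\neq0$, choose generators and replace $L$ by the fiber of $L\to T^{\oplus t}[n]$. The new object satisfies $\op{Hom}(L,T[n'])=0$ for $n'\geq n$. It is an extension of the old one by $T^{\oplus t}[n-1]$, so $\op{RHom}(T,L)$ remains in degrees $\leq0$. After finitely many steps, $\op{RHom}(L,T)$ also lies in degrees $\leq0$.

Apply Lemma~\ref{lem: projection} over $\op{Spec}\kappa$, with $H=T$ and $E=L$. The first term of the triangle lies in degrees $\leq0$ by construction, and the third does because the sequence is connective. Hence so does $\op{RHom}(L,L)$, and we may replace $T$ by $T\oplus L$.
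\end{proof}

\section{Staircase Stacks}\label{sec: stacks}

\subsection{The Cox Construction}
Fix positive integers $m_1,\ldots,m_b$. Let $\eps_1,\ldots,\eps_b$ be the standard basis of $\Z^b$, and put
\[
m:=\sum_j m_j\eps_j,\qquad\Lambda:=\Z^b/\Z m.
\]
Let $\Gamma$ be the diagonalizable group with character group $\Lambda^{a-1}$. We write $\eps_j^{(i)}$ for $\eps_j$ placed in the $i^{\text{th}}$ factor, with $\eps_j^{(0)}=\eps_j^{(a)}=0$. The group $\Gamma$ acts on the space $\A^{ab}$ of matrices $(e_{ij})$ through the grading
\[
\deg e_{ij}=\eps_j^{(i)}-\eps_j^{(i-1)},\qquad 1\leq i\leq a,\quad 1\leq j\leq b.
\]

\begin{definition}
Let $U\subseteq\A^{ab}$ be the open set on which $e_{ij'}$ and $e_{i'j}$ do not both vanish whenever $i<i'$ and $j<j'$. The \newterm{staircase stack} is
\[
X_{a,b}:=[U/\Gamma].
\]
For $j\leq b$, the stack $X_{a,j}$ is formed in the same way from $m_1,\ldots,m_j$.
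\end{definition}

In particular, $X_{1,b}=\A^b$. For $\delta\in\Z^b$ we abbreviate $\cO(0,\ldots,0,\delta)$ to $\cO\tw\delta$, and we put $\cF\tw\delta=\cF\otimes\cO\tw\delta$. When $a=1$ we set $\cO\tw\delta=\cO$.

\begin{lemma}\label{lem: toric}
The invariant ring $R_0:=\kappa[e_{ij}]^\Gamma$ is the coordinate ring of \eqref{eq: toric}, with
\[
x_i=\prod_j e_{ij}^{m_j},\qquad y_j=\prod_i e_{ij}.
\]
The stack $X_{a,b}$ is a smooth separated Deligne-Mumford stack, and $X_{a,b}\to\op{Spec}R_0$ is proper. This map is an isomorphism over the open set where at most one $x_i$ vanishes.
\end{lemma}

\begin{proof}
A Laurent monomial $\prod e_{ij}^{c_{ij}}$ is invariant if and only if $c_{ij}=m_j\alpha_i+\beta_j$ for some integers $\alpha_i,\beta_j$. These integers are unique if we require $\min_i\alpha_i=0$. The monomial is then regular exactly when all $\beta_j\geq0$. This gives the description of $R_0$.

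The cone of $\op{Spec}R_0$ is generated by the functionals $c_{ij}$. After rescaling, these become $\alpha_i+\beta_j/m_j$, the vertices of a product of two simplices. The staircase triangulation of this product has as its simplices the chains in the product order on $\{1,\ldots,a\}\times\{1,\ldots,b\}$; see \S6.2 of \cite{DRS10}. A matrix lies in $U$ exactly when its zero entries form a chain. Hence $X_{a,b}$ is the Cox stack of a simplicial fan which subdivides the cone, and the second assertion follows \cite{BCS05, CLS}.

Finally, suppose that $x_i\neq0$ for all $i\neq i_0$. Then all entries outside row $i_0$ are nonzero. Such matrices lie in $U$, and $\Gamma$ acts freely on them because the degrees of these entries generate $\Lambda^{a-1}$.
\end{proof}

\subsection{Merging Two Rows}
Assume that $a\geq2$. Write $X=X_{a,b}$ and $X'=X_{a-1,b}$, and name the last two rows
\[
p_j:=e_{a-1,j},\qquad q_j:=e_{aj}.
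\]
Replacing these rows by the single row $s_j:=p_jq_j$ defines a morphism
\[
\pi:X\longrightarrow X',\qquad\pi^*\cO(\chi)=\cO(\chi,0).
\]
Indeed, a matrix lies in $U$ if and only if the merged matrix lies in the open set defining $X'$, and $q_j,p_{j'}$ do not both vanish for $j<j'$. The coordinate $q_j$ is a section of $\cO\tw{-\eps_j}$, and $p_j$ is a section of $\cO\tw{\eps_j}\otimes\pi^*\cO_{X'}\tw{-\eps_j}$.

We use the open substacks
\[
Q_j:=\{q_1\cdots q_{j-1}\neq0\},\qquad P_j:=\{p_{j+1}\cdots p_b\neq0\},\qquad C_j:=Q_j\cap P_j
\]
of $X$. They satisfy
\[
Q_1=P_b=X,\qquad X=Q_{j+1}\cup P_j,\qquad Q_j=C_j\cup\cdots\cup C_b
\]
for $1\leq j\leq b$. For an integer $d$, put $d^+=\max(d,0)$ and $d^-=\max(-d,0)$.

\begin{lemma}\label{lem: cohomology}
Let $1\leq j\leq b$ and $\delta\in\Z^b$. Suppose that no vector $d\in\delta+\Z m$ satisfies $d_t>0>d_{t'}$ for indices $j\leq t<t'\leq b$. Then
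\[
(\pi|_{Q_j})_*\cO\tw\delta\cong\bigoplus_{d\in\delta+\Z m}\cO_{X'}\Big\langle\sum_{t\geq j}d_t^+\eps_t\Big\rangle.
\]
The hypothesis holds for $\delta=l\eps_j+k\eps_b$ whenever $l\leq m_j$ and $k\geq0$.
\end{lemma}

\begin{proof}
The conditions defining the $C_i$ involve only $p$ and $q$, and they define affine open subsets of $\op{Spec}\kappa[p,q]$. By flat base change, the pushforward is computed by the \v{C}ech complex of the cover $C_j,\ldots,C_b$, regarded as a graded complex of $\kappa[s_1,\ldots,s_b]$-modules. We must take the part spanned by the Laurent monomials $p^\alpha q^\beta$ with $d:=\alpha-\beta\in\delta+\Z m$.

Fix such a monomial, and define subsets of $\{j,\ldots,b\}$ by
\[
A=\{i\mid\alpha_t\geq0\text{ for all }t\leq i\},\qquad B=\{i\mid\beta_t\geq0\text{ for all }t\geq i\}.
\]
Then $A$ is an initial segment and $B$ is a final segment. The monomial is regular on $\bigcap_{i\in I}C_i$ if and only if $I$ meets both $A$ and $B$. Its contribution is therefore the cohomology of the simplex on $\{j,\ldots,b\}$ relative to the union of the two faces spanned by the complements $A^c$ and $B^c$. This union is contractible unless both faces are empty, or both are nonempty and they are disjoint.

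In the second case, put $t=\max B^c$ and $t'=\min A^c$. Then $t\in A$, $t'\in B$ and $t<t'$. It follows that $\beta_t<0\leq\alpha_t$ and $\alpha_{t'}<0\leq\beta_{t'}$. Thus $d_t>0>d_{t'}$, which is excluded.

In the first case, the monomial contributes in degree zero. For fixed $d$, these monomials span the free $\kappa[s_1,\ldots,s_b]$-module generated by
\[
\prod_{t<j}q_t^{-d_t}\prod_{t\geq j}p_t^{d_t^+}q_t^{d_t^-}.
\]
Reading off the degree of this generator gives the formula.

For the last assertion, let $d=l\eps_j+k\eps_b+nm$. If $d_{t'}<0$ for some $t'>j$, then $n\leq-1$ because $k\geq0$. Since $l\leq m_j$, this forces $d_t\leq0$ for every $t<b$.
\end{proof}

Let $V_j\subseteq X'$ be the open substack on which $e_{it}\neq0$ for all $i\leq a-2$ and $t>j$.

\begin{lemma}\label{lem: chart}
We have $X'=V_j\cup\{s_j\neq0\}$. There is an isomorphism
\[
V_j\cong X_{a-1,j}\times\A^{b-j}
\]
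which identifies $\cO(\chi)|_{V_j}$ with the pullback of $\cO(\overline\chi)$. Here $\overline\chi$ is obtained by forgetting the last $b-j$ coordinates of each component of $\chi$.
\end{lemma}

\begin{proof}
The first assertion is part of the definition of $X'$. The degrees of the coordinates inverted on $V_j$ form a basis of the free subgroup of $\Lambda^{a-2}$ generated by the $\eps_t^{(i)}$ with $t>j$. We may therefore set these coordinates equal to $1$, and pass to the subgroup on which their characters are trivial. This subgroup is the group defining $X_{a-1,j}$, and it acts trivially on $s_{j+1},\ldots,s_b$. The remaining open conditions involve only the first $j$ columns.
\end{proof}

\section{A Connective Sequence of Line Bundles}\label{sec: induction}

For $1\leq j\leq b$ and $0\leq l\leq m_j$, put
\[
c_{j,l}:=m_1\eps_1+\cdots+m_{j-1}\eps_{j-1}+l\eps_j.
\]
These vectors form a lattice path from $0$ to $m$, with $c_{j,m_j}=c_{j+1,0}$ for $j<b$. A \newterm{step} is a pair $(j,l)\neq(b,m_b)$ with $1\leq l\leq m_j$. We order the steps lexicographically.

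\begin{definition}
We define a list $\cL(a,b)$ of elements of $(\Z^b)^{a-1}$ recursively. The list $\cL(1,b)$ consists of the empty tuple. For $a\geq2$, the list $\cL(a,b)$ begins with the block
\[
(\chi,0),\qquad\chi\in\cL(a-1,b).
\]
It continues with one block
\[
(\chi,c_{j,l}),\qquad\chi\in\cL(a-1,j),
\]
for each step $(j,l)$, where $\Z^j$ is embedded in $\Z^b$ as the first $j$ coordinates.
\end{definition}

\begin{example}\label{ex: 33}
Let $a=b=3$ and $m=(1,1,1)$. Then $\cL(3,3)$ is
\[
(0,0),\quad(\eps_1,0),\quad(\eps_1+\eps_2,0),\quad(0,\eps_1),\quad(0,\eps_1+\eps_2),\quad(\eps_1,\eps_1+\eps_2).
\]
\end{example}

The following class of complexes is the one preserved by the induction.

\begin{definition}
A complex on $X_{a,b}$ is \newterm{positive} if it belongs to the smallest full subcategory of $\op{D}(X_{a,b})$ which is closed under colimits and contains $\cO\tw{k\eps_b}$ for all $k\geq0$. Positive complexes on $X_{a,b}\times\A^n$ are defined in the same way, using the pullbacks of these line bundles.
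\end{definition}

Positive complexes are closed under cones and tensor products. They are also preserved by pushforward along $X_{a,b}\times\A^n\to X_{a,b}$.

\begin{theorem}\label{thm: induction}
Let $G$ be a compact object of an $X_{a,b}$-linear category $\cD$, and assume that $\sEnd_{X_{a,b}}(G)$ is positive. Then the objects
\[
\cO(\chi)\otimes G,\qquad\chi\in\cL(a,b),
\]
form a connective sequence. They generate the same localizing subcategory as the set of all $X_{a,b}$-twists of $G$.
\end{theorem}

We first locate the orthogonals which occur in the proof. Assume $a\geq2$ and keep the notation of Section~\ref{sec: stacks}. We may replace $\cD$ by the localizing subcategory generated by the $X$-twists of $G$, so that $\sHom_X(G,-)$ is conservative.

For $1\leq j\leq b+1$, let $\cK_j\subseteq\cD$ be the right orthogonal of the $X'$-twists of $G$ and of all $G\tw{c_{i,l}}$ with $i<j$.

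\begin{lemma}\label{lem: support}
For $j\leq b$ we have
\[
\cK_j=\{F\in\cD_{Q_j}\mid\sHom_{X'}(G,F)=0\}.
\]
Moreover, $\cK_{b+1}=0$.
\end{lemma}

\begin{proof}
The sections $q_1,\ldots,q_{j-1}$ trivialize $\cO\tw{c_{i,l}}$ on $Q_j$ for every $i<j$. This gives the inclusion $\supseteq$. We prove $\cK_j\subseteq\cD_{Q_j}$ by induction on $j$, the case $j=1$ being trivial.

Let $j\leq b$ and $F\in\cK_{j+1}$, and put $\cF=\sHom_X(G,F)$. By induction $\cF\cong\cF_{Q_j}$. The orthogonality conditions then give
\begin{equation}\label{eq: window}
\pi_*(\cF\tw{-l\eps_j})=0
\end{equation}
for $0\leq l\leq m_j$. On $Q_j$, consider
\[
w:=\prod_{t<j}q_t^{-m_t}\prod_{t>j}p_t^{m_t}.
\]
Since $m=0$ in $\Lambda$, this is a section of $\cO\tw{-m_j\eps_j}\otimes\pi^*N$ for a line bundle $N$ on $X'$. The sections $q_j$ and $w$ have no common zero, so their Koszul complex
\[
0\to\cO\to\cO\tw{-\eps_j}\oplus\big(\cO\tw{-m_j\eps_j}\otimes\pi^*N\big)\to\cO\tw{-(m_j+1)\eps_j}\otimes\pi^*N\to0
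\]
is exact on $Q_j$. Tensor it with $\cF\tw{-l\eps_j}$ and push forward. If \eqref{eq: window} holds for $m_j+1$ consecutive integers, we find that it holds for the next integer on either side. Hence it holds for all $l\in\Z$.

The locus $w\neq0$ in $Q_j$ is $C_j$, so $\cF_{C_j}$ is the colimit of the twists of $\cF$ along multiplication by $w$. Therefore \eqref{eq: window} holds for $\cF_{C_j}$ as well. On $C_j$, the sections $q_t$ for $t<j$ and $p_t$ for $t>j$ are invertible. Thus every $\cO(\chi)$ is isomorphic there to some $\cO\tw{l\eps_j}$ tensored with a line bundle from $X'$. It follows that $\op{R\Gamma}(C_j,\cF(\chi))=0$ for all $\chi$, and so
\[
\cF_{P_j}\cong\cF_{C_j}=0.
\]
By conservativity, $F_{P_j}=0$. If $j<b$, then \eqref{eq: MV} gives $F\in\cD_{Q_{j+1}}$. If $j=b$, then $P_b=X$ and $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: induction}]
We argue by induction on $a$, for all $b$, $\cD$ and $G$ simultaneously. If $a=1$, then $X_{1,b}$ is affine and a positive complex lies in degrees $\leq0$, so the assertion holds. Let $a\geq2$, and put $\cB=\sEnd_X(G)$.

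We begin with the first block. Lemma~\ref{lem: cohomology} for $j=1$ shows that $\pi_*\cO\tw{k\eps_b}$, with $k\geq0$, has one summand for each $d=k\eps_b+nm$. This summand is $\cO_{X'}\tw{k\eps_b}$ when $n\geq0$, and it is $\cO_{X'}\tw{(k+nm_b)^+\eps_b}$ when $n<0$. Since $\pi_*$ preserves colimits,
\[
\sEnd_{X'}(G)=\pi_*\cB
\]
is positive. By induction, the first block is connective and generates all $X'$-twists of $G$.

Now fix a step $(j,l)$. Suppose that the preceding blocks form a connective sequence, and that they generate the same localizing subcategory as the $X'$-twists of $G$ and of the $G\tw{c_{i,l'}}$ for all earlier steps $(i,l')$. Let $\cK$ be their right orthogonal, and let $\overline E\in\cK$ be the projection of $G\tw{c_{j,l}}$. Set
\[
H:=\bigoplus_{0\leq l'<l}G_{Q_j}\tw{l'\eps_j},\qquad E:=G_{Q_j}\tw{l\eps_j}.
\]
These are compact objects of $\cD_{Q_j}$. By Lemma~\ref{lem: support}, the category $\cK$ is the right orthogonal in $\cD_{Q_j}$ of the $X'$-twists of $H$. Since $E$ is the localization of $G\tw{c_{j,l}}$ to $Q_j$, its projection to $\cK$ is $\overline E$. We may therefore apply Lemma~\ref{lem: projection} to $H$ and $E$ over $X'$.

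We claim that $\overline E\in\cK_{V_j}$. Multiplication by $p_j$ maps an $X'$-twist of the last summand of $H$ to $E$, and this map becomes an isomorphism after inverting $s_j=p_jq_j$. The projection kills its source and commutes with the action of $\op{D}(X')$. Hence $\overline E_{\{s_j\neq0\}}=0$, and the claim follows from Lemma~\ref{lem: chart} and \eqref{eq: MV}.

Next, we claim that $\sEnd_{X'}(\overline E)$ restricts to a positive complex on $V_j\cong X_{a-1,j}\times\A^{b-j}$. The four complexes
\[
\sEnd_{X'}(H),\qquad\sHom_{X'}(H,E),\qquad\sHom_{X'}(E,H),\qquad\sEnd_{X'}(E)
\]
are direct sums of complexes $(\pi|_{Q_j})_*(\cB\tw{l'\eps_j})$ with $|l'|\leq m_j$. As $\cB$ is positive, they lie in the closure under colimits of the complexes
\[
(\pi|_{Q_j})_*\cO\tw{l'\eps_j+k\eps_b},\qquad|l'|\leq m_j,\quad k\geq0.
\]
By Lemma~\ref{lem: cohomology}, each of these is a sum of line bundles $\cO_{X'}\tw{\sum_{t\geq j}d_t^+\eps_t}$. By Lemma~\ref{lem: chart}, such a line bundle restricts on $V_j$ to the pullback of $\cO\tw{d_j^+\eps_j}$ from $X_{a-1,j}$. Thus all four complexes are positive on $V_j$. Lemma~\ref{lem: projection} builds $\sEnd_{X'}(\overline E)$ from them by tensor products and colimits, which proves the claim.

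The category $\cK_{V_j}$ is $V_j$-linear, hence $X_{a-1,j}$-linear. By the two claims, $\overline E$ is a compact object of this category and $\sEnd_{X_{a-1,j}}(\overline E)$ is positive. By induction, the objects
\[
\cO(\chi)\otimes\overline E,\qquad\chi\in\cL(a-1,j),
\]
form a connective sequence and generate all $X_{a-1,j}$-twists of $\overline E$. By Lemma~\ref{lem: chart}, these objects are the projections to $\cK$ of the block belonging to $(j,l)$, and the $X_{a-1,j}$-twists of $\overline E$ are its $X'$-twists. Concatenating, we obtain our supposition for the next step.

After the last step we have a connective sequence indexed by $\cL(a,b)$. Its right orthogonal is $\cK_{b+1}$, because the omitted object $G\tw{c_{b,m_b}}$ is $G$ itself. This orthogonal vanishes by Lemma~\ref{lem: support}.
\end{proof}

\section{Proof of the Conjecture for Hypersurfaces}\label{sec: proof}

Let $S$, $f_j$, $m_j$ and $R$ be as in Theorem~\ref{thm: intro}. Regard $S$ as an algebra over $\kappa[y]=\kappa[y_1,\ldots,y_b]$ through $y_j\mapsto f_j$, so that $R=R_0\otimes_{\kappa[y]}S$. The map $X_{a,b}\to\A^b$ given by the $y_j$ is flat, since they are monomials in disjoint sets of variables. Put
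\[
Y:=X_{a,b}\times_{\A^b}\op{Spec}S,
\]
and let $\varphi:Y\to\op{Spec}R$ be the induced map. Let $V\subseteq\op{Spec}R$ be the open set on which at most one $x_i$ vanishes.

\begin{lemma}\label{lem: crepant}
The ring $R$ is a normal Gorenstein domain, the scheme $V$ is smooth, and the complement of $V$ has codimension at least two. The stack $Y$ is smooth of dimension $\dim R$. The map $\varphi$ is proper, it is an isomorphism over $V$, and $\omega_Y\cong\varphi^*\omega_R$.
\end{lemma}

\begin{proof}
The ring $R$ is a hypersurface over $S$, of dimension $\dim S+a-1$, and it is flat over $S$. Inverting $f_1\cdots f_b$ turns it into a Laurent polynomial ring over a localization of $S$, so it is a domain. On $V$, some partial derivative of $x_1\cdots x_a$ is nonzero. Outside $V$, two of the $x_i$ and one of the $f_j$ vanish, which leaves dimension at most $\dim S+a-3$. Normality follows from Serre's criterion.

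We have $Y=[U_S/\Gamma]$, where $U_S\subseteq U\times\op{Spec}S$ is defined by the $b$ invariant equations
\[
e_{1j}\cdots e_{aj}=f_j.
\]
At a point of $U_S$, let $J$ be the set of columns containing at least two zeros. The zeros form a chain, so $|J|\leq a-1$. For $j\notin J$, the $j^{\text{th}}$ equation has a nonzero partial derivative with respect to some $e_{ij}$, a variable which occurs in no other equation. For $j\in J$, the function $f_j$ vanishes at the point, and the differential of the equation is $-df_j$. By hypothesis, the $b$ differentials are independent. Hence $Y$ is smooth, of dimension
\[
\dim S+ab-b-(a-1)(b-1)=\dim R.
\]

Since $\sum_{i,j}\deg e_{ij}=0$, adjunction shows that $\omega_Y$ is the pullback of $\omega_S$. The same is true of $\omega_R$. The remaining assertions follow from Lemma~\ref{lem: toric} by base change.
\end{proof}

\begin{theorem}\label{thm: main}
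There is a perfect complex $T$ generating $\op{D}(Y)$ such that $\op{Hom}(T,T[n])=0$ for all $n\neq0$. The algebra $\op{End}(T)$ is an NCCR of $R$, and
\[
\op{D}(Y)\cong\op{D}(\op{End}(T)).
\]
\end{theorem}

\begin{proof}
Regard $\op{D}(Y)$ as an $X_{a,b}$-linear category. By flatness,
\[
\sEnd_{X_{a,b}}(\cO_Y)=\cO_{X_{a,b}}\otimes_{\kappa[y]}S.
\]
A free resolution of $S$ over $\kappa[y]$ shows that this complex is positive. The twists of $\cO_Y$ generate $\op{D}(Y)$. By Theorem~\ref{thm: induction}, the line bundles $\cO_Y(\chi)$ with $\chi\in\cL(a,b)$ therefore form a connective sequence of generators. Since $\varphi$ is proper, Proposition~\ref{prop: gluing} applies. It gives a perfect generator $T$ for which
\[
A:=\op{RHom}(T,T)
\]
lies in degrees $\leq0$.

The passage from here to an NCCR follows a standard pattern; compare \cite{VdB04b, IW14b, SVdB20b}. For a perfect complex $E$ on $Y$, Grothendieck duality gives
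\[
\op{RHom}_R(\op{R\Gamma}(Y,E),\omega_R)\cong\op{R\Gamma}(Y,E^\vee\otimes\omega_Y).
\]
This is the composite of duality for the coarse space of $Y$, which is proper over $R$, and duality for the map to the coarse space, which is \'etale locally a quotient by a finite group. Taking $E=T^\vee\otimes T$ and using Lemma~\ref{lem: crepant}, we find
\[
\op{RHom}_R(A,R)\cong A.
\]
The left side lies in degrees $\geq0$. Hence $A$ is concentrated in degree zero and $\op{Ext}^n_R(A,R)=0$ for $n>0$. Thus $A$ is Cohen-Macaulay, and the compact generator $T$ gives an equivalence $\op{D}(Y)\cong\op{D}(A)$.

The stack $Y$ is smooth and has finite diagonal $\Delta$, so $\Delta_*\cO_Y$ is perfect on $Y\times Y$. The complex $T^\vee\boxtimes T$ generates $\op{D}(Y\times Y)$, and the resulting equivalence with $A$-bimodules takes $\Delta_*\cO_Y$ to $A$. Therefore $A$ has a finite resolution by projective bimodules, and so it has finite global dimension.

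It remains to identify $A$ with an endomorphism ring. On the smooth connected scheme $V$, the complex $T^\vee\otimes T$ is the Cohen-Macaulay sheaf $A|_V$, which is a nonzero vector bundle. Each derived fiber of $T|_V$ is thus concentrated in a single degree. After a shift, $T|_V$ is a vector bundle. Since the complement of $V$ has codimension at least two, $M:=\op{H}^0(V,T|_V)$ is a reflexive $R$-module. The reflexive modules $A$ and $\op{End}_R(M)$ agree as algebras on $V$, so $A\cong\op{End}_R(M)$.
\end{proof}

\begin{corollary}\label{cor: toric}
Every toric hypersurface has an NCCR.
\end{corollary}

\begin{proof}
A smooth affine variety is its own NCCR. Otherwise, apply Lemma~\ref{lem: binomial} and Theorem~\ref{thm: main}, taking $f_j=y_j$ and including the smooth factors in $S$.
\end{proof}

We conclude by showing that modules of rank one are not enough. Write $R_n$ for the coordinate ring of $x_1\cdots x_n=y_1\cdots y_n$. Its class group is the group of integer $n\times n$ matrices modulo the span of the rows and columns of ones, where $(c_{ij})$ stands for the divisor $\sum c_{ij}\{x_i=y_j=0\}$. The stack $X_{n,n}$ is isomorphic to $\op{Spec}R_n$ in codimension one, and this divisor corresponds to $\cO(\chi)$ with $\chi_{ij}=c_{ij}-c_{i+1,j}$. For $i<i'$ and $j<j'$, we call
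\[
c_{ij}+c_{i'j'}-c_{ij'}-c_{i'j}
\]
the \newterm{degree} of the class on the rectangle $\{i,i'\}\times\{j,j'\}$.

A class for $R_3$ is determined by its degrees on the four rectangles with adjacent rows and columns. The first five entries of Example~\ref{ex: 33} are the zero class and the four classes for which one of these degrees is $1$ and the others are $0$. Let $M_0$ be the sum of the corresponding reflexive modules of rank one.

\begin{lemma}\label{lem: five}
There is a reflexive $R_3$-module $M_1$ such that $\op{End}(M_1)$ is Cohen-Macaulay, $M_0\in\op{add}M_1$, and $M_1\notin\op{add}M_0$.
\end{lemma}

\begin{proof}
Let $T_0$ be the sum of the five line bundles on $X_{3,3}$. We first check that it has no positive self-extensions. Call a vector in $\Z^3$ narrow if its entries differ by at most one. A narrow vector $\delta$ satisfies the hypothesis of Lemma~\ref{lem: cohomology} with $j=1$, and $\pi_*\cO\tw\delta$ is a sum of copies of $\cO_{X'}\tw\delta$ and $\cO_{X'}$. Applying this twice, we see that $\cO(\delta_1,\delta_2)$ has no higher cohomology when $\delta_1$, $\delta_2$ and $\delta_1+\delta_2$ are narrow. This holds for the difference of any two of our five classes.

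By Proposition~\ref{prop: gluing}, we may take $T_0$ to be a summand of the complex $T$ of Theorem~\ref{thm: main}. Let $M_1$ be the associated module. It has the first two properties.

The locus $e_{11}=e_{22}=e_{33}=0$ in $X_{3,3}$ is $\mathbb P^1\times\mathbb P^1$, with coordinates $(e_{12}:e_{21})$ and $(e_{23}:e_{32})$. The restriction of $\cO(\chi)$ to it has bidegree $(\chi_{12}-\chi_{11},\,\chi_{23}-\chi_{22})$. The summands of $T_0$ thus have bidegrees $(0,0)$, $(-1,0)$ or $(0,-1)$, and the sheaf $\cO_{\mathbb P^1\times\mathbb P^1}(-1,-1)$ is right orthogonal to them. Hence $T_0$ is not a generator, and $T\notin\op{add}T_0$. Since restriction to $V$ identifies $\op{End}(T)$ with $\op{End}(M_1)$, it follows that $M_1\notin\op{add}M_0$.
\end{proof}

\begin{theorem}\label{thm: rank one}
For $n\gg0$, no direct sum of reflexive modules of rank one gives an NCCR of $R_n$.
\end{theorem}

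\begin{proof}
Suppose that $M$ is such a sum. After twisting, we may assume that one summand is $R_n$. Choose $r\geq 2$ rows and $r$ columns, and invert the $x_i$ and $y_j$ belonging to the others. The result is a Laurent polynomial ring over $R_r$, and classes restrict by passing to the submatrix.

For $r=2$ we obtain the conifold, whose reflexive modules of rank one are Cohen-Macaulay exactly in degrees $0$ and $\pm1$. Since $\op{End}(M)$ is Cohen-Macaulay, the degrees of the summands of $M$ on a given rectangle all lie in $\{0,1\}$ or all lie in $\{0,-1\}$. Color each rectangle according to an alternative which holds for it.

By the product Ramsey theorem (\S5.1 of \cite{GRS90}), for $n\gg0$ there are three rows and three columns whose nine rectangles have the same color. Reversing the order of the columns if necessary, we may assume that all degrees on them lie in $\{0,1\}$. The degree on the outer rectangle is the sum of the degrees on the four rectangles with adjacent rows and columns. So each summand of $M$ restricts to one of the five classes above.

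Let $R'$ be the corresponding localization, a Laurent polynomial ring over $R_3$, and let $M'$ be the localization of $M$. Then $M'$ gives an NCCR of $R'$, and
\[
M'\in\op{add}(M_0\otimes R')\subseteq\op{add}(M_1\otimes R').
\]
In particular, the endomorphism ring of $M'\oplus(M_1\otimes R')$ is Cohen-Macaulay. Proposition~\ref{prop: maximal} gives
\[
M_1\otimes R'\in\op{add}M'\subseteq\op{add}(M_0\otimes R').
\]
Setting the Laurent variables equal to $1$, we obtain $M_1\in\op{add}M_0$. This contradicts Lemma~\ref{lem: five}.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm: induction} uses the shape of the equation through Lemma~\ref{lem: chart}: near the divisor $s_j=0$, the line bundles $\cO_{X'}\tw{\eps_t}$ with $t>j$ are trivial. A general toric complete intersection is also built by a succession of equations $uv=f$, but the analogous line bundles need not be trivial, or even nef. Our argument does not extend to that case as it stands.
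\end{remark}

\end{document}
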